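\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ii}{{\bf i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SU}{\mathrm{SU}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Irreducible dHYM connections on the flag threefold]
{A short construction of irreducible deformed Hermitian--Yang--Mills
connections on the flag threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charbonneau, Oliveira and Sena-Dias found a rank two bundle over the manifold
of full flags in $\bbC^3$ which carries irreducible deformed
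Hermitian--Yang--Mills (dHYM) connections in the small radius regime, for the
invariant metric in any K\"ahler class. We prove their theorem by cubing one
$2\times2$ matrix and applying the intermediate value theorem.

The argument also gives an explicit range of radii, shows that the solutions
are calibrated, and recovers their theorem on the large radius regime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation in higher rank}

Let $E$ be a Hermitian vector bundle over a compact K\"ahler manifold
$(N^n,\omega)$. Consider a unitary connection $A$ whose curvature $F_A$ has
type $(1,1)$, so that $A$ makes $E$ holomorphic. It is a \emph{deformed
Hermitian--Yang--Mills (dHYM)} connection if, for some constant
$\theta\in\bbR$,
\begin{equation}\label{eq:dHYM}
  \Im\bigl(e^{-\ii\theta}(\omega\otimes\id_E+F_A)^n\bigr)=0.
\end{equation}
Real and imaginary parts of endomorphisms are taken using the Hermitian metric.
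We call a solution \emph{calibrated} if moreover
$\Re\bigl(e^{-\ii\theta}(\omega\otimes\id_E+F_A)^n\bigr)$ is positive definite,
a constraint advocated by Collins--Zhang in \cite{CZ}. A connection is
\emph{irreducible} if it has no parallel subbundle other than $0$ and $E$.

For line bundles, Equation \eqref{eq:dHYM} goes back to Leung--Yau--Zaslow
\cite{LYZ} and Mari\~no--Minasian--Moore--Strominger \cite{MMMS}; for higher
rank, see Collins--Yau \cite[Section 8.1]{CY}. One often replaces $\omega$ by
$t\omega$ and studies the large radius regime $t\gg1$ or the small radius
regime $t\ll1$. In the former, Dervan--McCarthy--Sektnan \cite{DMS} obtain
solutions from an asymptotic stability condition. In the latter, Takahashi
\cite{Tak} obtains them by perturbing suitable solutions of the $J$-equation.
On the manifold $\bbF_2$ of full flags in $\bbC^3$, Correa \cite{Cor}
constructed reducible solutions, and Charbonneau--Oliveira--Sena-Dias
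\cite{COS} constructed irreducible ones in both regimes.

\subsection{Solutions on the flag threefold}

Our purpose is to give a short proof of the main theorem of \cite{COS}. Denote
a flag by $\ell\subset\mathcal P\subset\bbC^3$, and consider the complex vector
bundles
\[
  L=\ell\otimes(\mathcal P/\ell)^*,\qquad V=L\oplus\underline{\bbC}.
\]

\begin{theorem}[Small radius regime; see Theorem \ref{thm:small}]
\label{thm:small-intro}
Let $\omega$ be the $\SU(3)$-invariant K\"ahler form in an arbitrary K\"ahler
class on $\bbF_2$. There is $\tau>0$ such that, for all $0<t<\tau$, the bundle
$V$ carries an irreducible dHYM connection with respect to $t\omega$.
\end{theorem}

The introduction of \cite{COS} words this result for any K\"ahler form. The
theorem in \cite[Section 4.6]{COS} is stated for any K\"ahler class, and is
proved there for the invariant form in that class. Theorem
\ref{thm:small-intro} is that result, on the same bundle. We make no claim
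about non-invariant K\"ahler forms.

We obtain in addition that the solutions are calibrated, and an explicit value
of $\tau$. On an open cone of classes, which contains the K\"ahler--Einstein
one, we can take $\tau=\infty$. The same computation yields the other higher
rank theorem of \cite{COS}, in which $\mu$ denotes the slope with respect to
$[\omega]$.

\begin{theorem}[Large radius regime; see Theorem \ref{thm:large}]
Let $W$ be a complex line bundle on $\bbF_2$, and let $\omega$ be an invariant
K\"ahler form with $\mu(L\otimes W)<\mu(V\otimes W)<\mu(W)$. For all
sufficiently large $t$, the bundle $V\otimes W$ carries an irreducible dHYM
connection with respect to $t\omega$.
\end{theorem}

The bundle $V$ and the family of connections $A_a$ that we use are those of
\cite{COS}. Rescaling off-diagonal entries of the Maurer--Cartan form, as this
family does, is a standard device in equivariant gauge theory; see
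\cite{AG,LPS}. What changes here is how the equation is solved. The proof in
\cite{COS} classifies the invariant connections, expands the cube in a basis of
$\mathfrak u(2)$, and evaluates the resulting triple products. It arrives at a
quadratic equation in $a^2$ and expands its three coefficients in the radius.
The leading terms of two of them cancel, so these must be taken to the next
order.

We need neither the classification nor any expansion to prove Theorem
\ref{thm:small-intro}. In the tautological frame the cube is visibly diagonal,
so it suffices to give \emph{one} diagonal entry the phase of the trace. The
trace does not depend on $a$, as Chern--Weil theory predicts and as one also
sees in \cite[Section 4.4]{COS}. Choosing the entry of the trivial summand, we
get an equation $f(a^2)=h$ with $f(0)=0$, $f(1)=1$ and $0<h<1$.

\subsection{Organisation}
Section \ref{sec:geometry} recalls the structure equations and the invariant
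K\"ahler forms of $\bbF_2$. In Section \ref{sec:rank2} we compute the curvature
of $A_a$ and the cube in Equation \eqref{eq:dHYM}, and then treat the two
regimes. The proof of Theorem \ref{thm:small-intro} does not use Section
\ref{ss:large}, and no result of \cite{COS} is used anywhere.

\section{The geometry of \texorpdfstring{$\bbF_2$}{F2}}\label{sec:geometry}

\subsection{Structure equations}
A flag splits $\bbC^3$ into three orthogonal lines $L_1,L_2,L_3$, with
$\ell=L_1$ and $\mathcal P=L_1\oplus L_2$. These are Hermitian line bundles
over $\bbF_2$. Choose local unit sections $e_j$ of $L_j$, let $g$ be the
unitary matrix with columns $e_1,e_2,e_3$, and write
\[
  \phi=g^{-1}dg=
  \begin{pmatrix}
    \phi_1&-\bar x&-\bar y\\
    x&\phi_2&-\bar z\\
    y&z&\phi_3
  \end{pmatrix}.
\]
Then $\phi_j$ is the connection form of the connection that $L_j$ inherits from
$\bbC^3$ by orthogonal projection. The forms $x,y,z$ are a local basis of
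$(1,0)$-forms for the usual complex structure. Changing the $e_j$ multiplies
each of $x,y,z$ by a phase, so
\[
  X=\ii\,x\wedge\bar x,\qquad Y=\ii\,y\wedge\bar y,\qquad Z=\ii\,z\wedge\bar z
\]
are globally defined, real and $\SU(3)$-invariant. From $d\phi=-\phi\wedge\phi$
we read off
\begin{equation}\label{eq:MC}
\begin{gathered}
  d\phi_1=\ii(X+Y),\qquad d\phi_2=\ii(Z-X),\qquad d\phi_3=-\ii(Y+Z),\\
  dx=-x\wedge(\phi_1-\phi_2)-y\wedge\bar z.
\end{gathered}
\end{equation}

\subsection{K\"ahler forms}
The classes $c_1(L_1)$ and $c_1(L_3)$ are a basis of
$\mathrm H^2(\bbF_2,\bbZ)$; see \cite[Section 21]{BT}. By Equation
\eqref{eq:MC}, every real class is therefore represented by a form
\begin{equation}\label{eq:omega}
  \omega=uX+vY+wZ,\qquad v=u+w,
\end{equation}
with $u,w\in\bbR$. This is the only invariant representative, since $\bbF_2$
has no non-zero invariant one-form. On the projective lines obtained by fixing
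$\mathcal P$ or $\ell$, it restricts to $uX$ or $wZ$ respectively. Hence the
class is K\"ahler exactly when $u,w>0$, and then $\omega$ is a K\"ahler form.

We omit the wedge between two-forms, which commute, and use the positive volume
form $\nu=6XYZ$. As $X^2=Y^2=Z^2=0$, any $p,q,r\in\bbC$ satisfy
$(pX+qY+rZ)^3=pqr\,\nu$.

\section{The dHYM equation in rank two}\label{sec:rank2}

\subsection{A segment of connections}
We have $L=L_1\otimes L_2^*$ and $V=(L_1\oplus L_2)\otimes L_2^*$. There are
two natural unitary connections on $L_1\oplus L_2$: the direct sum connection,
and the one obtained by projecting from $\bbC^3$ onto $\mathcal P$. Tensoring
with $L_2^*$ gives connections $A_0$ and $A_1$ on $V$. For $a\in\bbR$, let
$A_a=(1-a)A_0+aA_1$. In the frame $(e_1\otimes e_2^*,e_2\otimes e_2^*)$,
\[
  A_a=\begin{pmatrix}\phi_1-\phi_2&-a\bar x\\ ax&0\end{pmatrix}.
\]
Throughout we write $c=a^2$.

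\begin{lemma}\label{lem:curvature}
The curvature of $A_a$ is the $(1,1)$-form
\begin{equation}\label{eq:F}
  F_a=\begin{pmatrix}
    \ii\bigl((2-c)X+Y-Z\bigr)&-a\,z\wedge\bar y\\
    -a\,y\wedge\bar z&\ii cX
  \end{pmatrix}.
\end{equation}
If $a\neq0$, then $A_a$ is irreducible.
\end{lemma}

\begin{proof}
Insert Equation \eqref{eq:MC} in $F_a=dA_a+A_a\wedge A_a$. The upper right
entry is minus the conjugate of the lower left one.

A parallel line subbundle would be preserved by the coefficients of
$z\wedge\bar y$ and of $y\wedge\bar z$ in $F_a$. These are
$-a\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$-a\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, which have no
common invariant line when $a\ne0$.
\end{proof}

\begin{remark}
In the notation of \cite{COS}, the coefficients $(u,v,w)$ are
$\frac12(A_1^2,A_2^2,A_3^2)$, and $L$ is the line bundle of the simple root
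$r_1$, with $c_1(L)=-\frac1{2\pi}[2X+Y-Z]$. Thus $V$ is the bundle of
\cite[Section 4.6]{COS}, and its twists by line bundles are those of
\cite[Section 4.5]{COS}.
\end{remark}

\subsection{Computing the cube}
We allow $u$ and $w$ to be complex in the next lemma. This is used only in
Section \ref{ss:large}.

\begin{lemma}\label{lem:cube}
Let $\omega$ be as in Equation \eqref{eq:omega} with $u,w\in\bbC$, and let
$P=vw$. Then
\[
  (\omega\otimes\id_V+F_a)^3=\begin{pmatrix}\zeta-m&0\\0&m\end{pmatrix}\nu,
\]
where
\begin{equation}\label{eq:m-zeta}
  m=\frac u2(c+2P)+\frac{\ii c}{6}(c+6P+2),\qquad
  \zeta=u(2P+3)+\ii(2P+2-u^2).
\end{equation}
\end{lemma}

\begin{proof}
Write
$\omega\otimes\id_V+F_a
=\left(\begin{smallmatrix}D_1&B\\C&D_2\end{smallmatrix}\right)$.
By Equation \eqref{eq:F},
\[
  D_1=\bigl(u+\ii(2-c)\bigr)X+(v+\ii)Y+(w-\ii)Z,\qquad
  D_2=(u+\ii c)X+vY+wZ,
\]
and $BC=c\,z\wedge\bar y\wedge y\wedge\bar z=c\,YZ$. The entries commute, so
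the cube is
\[
  \begin{pmatrix}
    D_1^3+BC(2D_1+D_2)&BQ\\
    CQ&D_2^3+BC(D_1+2D_2)
  \end{pmatrix},
  \qquad Q=D_1^2+D_1D_2+D_2^2+BC.
\]
Every term of $Q$ contains a factor $Y$ or $Z$, and each of these annihilates
both $B$ and $C$. Hence $BQ=CQ=0$.

Since $(v+\ii)(w-\ii)=P+1-\ii u$, the coefficients of $\nu$ in the two diagonal
entries are
\[
  \bigl(u+\ii(2-c)\bigr)(P+1-\ii u)+\frac c6\bigl(3u+\ii(4-c)\bigr)
  \quad\text{and}\quad
  (u+\ii c)P+\frac c6\bigl(3u+\ii(2+c)\bigr).
\]
The second is $m$. In their sum the terms involving $c$ cancel, leaving
$(u+2\ii)(P+1-\ii u)+uP=\zeta$.
\end{proof}

Suppose that $\omega$ is K\"ahler, so that $\zeta\neq0$. By Lemma
\ref{lem:cube}, the connection $A_a$ is dHYM if and only if $m/\zeta$ is real,
and we may then take $\theta=\arg\zeta$. It is calibrated when $0<m/\zeta<1$.

\subsection{Large radius}\label{ss:large}
Up to isomorphism, any complex line bundle is $W=L_1^{p}\otimes L_3^{-r}$ with
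$p,r\in\bbZ$. We give it the induced connection, whose curvature is
$\ii p(X+Y)+\ii r(Y+Z)$. Since
\[
  (2X+Y-Z)\,\omega^2=2(2vw+uw-uv)XYZ=2(2vw-u^2)XYZ,
\]
the condition $\mu(L\otimes W)<\mu(V\otimes W)<\mu(W)$, which says that
$\deg L<0$, is equivalent to $u^2<2vw$. It defines a non-empty open cone of
K\"ahler classes.

\begin{theorem}\label{thm:large}
Let $\omega=uX+vY+wZ$ be an invariant K\"ahler form with $u^2<2vw$. For all
sufficiently large $t$, there is $a\in(0,1)$ such that $A_a$ induces an
irreducible, calibrated dHYM connection on $V\otimes W$ with respect to
$t\omega$.
\end{theorem}

\begin{proof}
Twisting by $W$ preserves irreducibility and adds a scalar form to the
curvature. So the cube for $t\omega$ is given by Lemma \ref{lem:cube} with
$(u,w)$ replaced by $(tu+\ii p,tw+\ii r)$. Let $k=1-\frac{u^2}{2vw}\in(0,1)$.
Equation \eqref{eq:m-zeta} gives, uniformly for $c\in[0,1]$,
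\[
  \frac{2m}{\zeta}
  =\frac{1+\ii c/(tu)+O(t^{-2})}{1+\ii k/(tu)+O(t^{-2})}
  =1+\ii\,\frac{c-k}{tu}+O(t^{-2}).
\]
For large $t$, the imaginary part is negative at $c=0$ and positive at $c=1$.
It therefore vanishes at some $c\in(0,1)$, where $m/\zeta$ is real and close to
$\frac12$. Take $a=\sqrt c$.
\end{proof}

\subsection{Small radius}
We now prove Theorem \ref{thm:small-intro} in the following more precise form.

\begin{theorem}\label{thm:small}
Let $\omega=uX+vY+wZ$ be the invariant K\"ahler form in any K\"ahler class, and
let $t>0$ satisfy
\begin{equation}\label{eq:range}
  t^2(u^2-2vw)<2,
\end{equation}
as is the case for all $t<\tau:=\sqrt2/u$. Then there is $a\in(0,1)$ such that
$A_a$ is an irreducible, calibrated dHYM connection on $V$ with respect to
$t\omega$.
\end{theorem}

\begin{proof}
Replacing $\omega$ by $t\omega$, we may assume that $t=1$. Thus $P>0$ and
$u^2<2P+2$. By Equation \eqref{eq:m-zeta}, both $m$ and $\zeta$ have positive
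real part. So $m/\zeta$ is real exactly when $\Im m/\Re m=\Im\zeta/\Re\zeta$,
that is, when
\begin{equation}\label{eq:key}
  f(c):=\frac{c\,(c+6P+2)}{3(c+2P)}\;=\;\frac{2P+2-u^2}{2P+3}=:h.
\end{equation}
We have $f(0)=0$, $f(1)=1$ and $0<h<1$. By the intermediate value theorem,
Equation \eqref{eq:key} has a solution $c\in(0,1)$. For $a=\sqrt c$, the
connection $A_a$ is dHYM, and it is irreducible by Lemma \ref{lem:curvature}.
It is calibrated because $m/\zeta=\Re m/\Re\zeta=(c+2P)/(4P+6)$ lies in
$(0,1)$.
\end{proof}

\begin{remark}
The function $f$ is strictly increasing on $[0,\infty)$, being the product of
$c/(c+2P)$ and $(c+6P+2)/3$. So $a^2$ is unique, and the inequality
\eqref{eq:range} is also necessary for some $A_a$ with $a\neq0$ to be dHYM.
When $u^2\le2vw$, for instance in the K\"ahler--Einstein case $u=w$, the
inequality holds for every $t>0$. The small radius solutions then persist at
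all radii.
\end{remark}

\end{document}
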